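\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmM}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\slog}{\operatorname{slog}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Counting escape regions]{Counting escape regions in the space of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F20; Secondary 37F46, 37P20}
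\keywords{Complex dynamics; cubic polynomials; escape regions; Puiseux series}

\begin{document}

\begin{abstract}
Cubic polynomials with a marked critical point of period $p$ form a smooth
connected curve, whose topology is determined by the number $N_p$ of its
escape regions. We prove that $N_p\sim 3^p\Psi(p)$, where
$\Psi(3^x)=\Psi(x)/2$, so that $N_p$ has order $3^p/2^{\log^*p}$. We also
find the order of the number of regions of any given multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A cubic polynomial with a marked critical point $a$ can be brought to the form
\[
F_{a,v}(z)=(z-a)^2(z+2a)+v .
\]
Milnor \cite{Mil09} studied this family through the curves
$\cS_p\subset\C^2$ on which $a$ has exact period $p$. The components of the
part of $\cS_p$ where the other critical point $-a$ escapes are called
\emph{escape regions}. Each of them is a punctured disk around one puncture of
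$\cS_p$. The order of the pole of $a$ at the puncture is the
\emph{multiplicity} of the region. Let $N_p$ be the number of escape regions.

\begin{thmA}[\cite{Mil09,BKM10,AK23}]
The curve $\cS_p$ is smooth and connected. Its degree $d_p$ is given by
$\sum_{n|p}d_n=3^{p-1}$ and equals the sum of the multiplicities of its escape
regions. Its Euler characteristic is $(2-p)d_p$.
\end{thmA}

Thus $d_p=3^{p-1}+O(3^{p/2})$, and the genus of $\cS_p$ is
\begin{equation}\label{e:genus}
\gamma_p=1+\tfrac12\bigl((p-2)d_p-N_p\bigr).
\end{equation}
To know $\cS_p$ as a surface, it remains to find $N_p$. The problem of the
genus goes back to \cite[Section 5D]{Mil09}. Arfeux and Kiwi \cite{AK23}
return to it in their discussion of open questions and note that no direct
formula for $N_p$ is known.

Individual escape regions are well understood. Branner and Hubbard
\cite{BH92} described the cubic polynomials with one escaping critical point
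and the monodromy around infinity. Kiwi \cite{Kiw06} carried their theory over
to Puiseux series. Bonifant, Kiwi and Milnor \cite{BKM10} characterized escape
regions by such series; the first values of $N_p$ are $1,2,8,20$. DeMarco and
Pilgrim \cite{DP17} expressed the periods of the monodromy in terms of the
Branner--Hubbard tableau.

Less is known about all regions together. Dujardin \cite{Duj09} studied the
limit distribution of the curves $\cS_p$ and the growth of their genus.
DeMarco and Schiff \cite{DS13} turned \cite{DP17} into an algorithm, which runs
through the tableaux, and computed $N_p$ for $p\le26$. For large $p$ one has
the bound $N_p\le d_p$. To our knowledge the order of $N_p$ has not been
determined, and it has not been decided whether $N_p/d_p\to0$. In this paper we
find the asymptotics of $N_p$.

\subsection{Quadratic gaps and escape regions}\label{ss:gaps}

Our construction resembles one of Blokh, Oversteegen, Ptacek and Timorin
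\cite[Section 3]{BOPT16}. A critical chord $c$ of the angle tripling map cuts
the circle into arcs of lengths $\frac13$ and $\frac23$. The angles that never
leave the long arc span an invariant \emph{quadratic gap}: when its edges are
collapsed, tripling becomes doubling. If the major edge of this gap is
periodic, then the return map behind it yields another quadratic gap. Cubic
laminations are then analyzed by choosing a quadratic gap and tuning it by a
quadratic lamination.

A polynomial in an escape region comes with a critical chord, given by the two
external rays that crash into $-a$. The point $a$ lies on the long side. If its
orbit stays there, then the polynomial is a tuning of the quadratic gap by a
quadratic polynomial. If not, we pass to the first return map to the long side.
This map again has exactly one branch of degree two, so the step can be
repeated. The result is a tower of quadratic return maps, which is the
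principal nest in the sense of Lyubich \cite{Lyu97}.

We show that, for most escape regions, each floor of this tower doubles the
multiplicity and takes exponentially longer to build than the floor below it.
Hence about $\log^*p$ floors fit into the period. To keep track of
multiplicities we follow Kiwi and work over Puiseux series. There gaps are
analogous to ultrametric disks, and collapsing the edges of a gap is analogous to
reduction. The proofs are written entirely in this language.

\subsection{Main results}

Throughout, $\log$ is the logarithm to base $3$, and $\log^{(j)}$ is its $j$-th
iterate, with $\log^{(0)}x=x$. Let $\log^*x$ be the least $j\ge0$ with
$\log^{(j)}x\le1$. We write $A\asymp B$ if $A/B$ eventually stays between two
positive constants.

\begin{thmM}
There is a continuous non-increasing function $\Psi:[0,\infty)\to(0,\infty)$
such that $\Psi(3^x)=\frac12\Psi(x)$ and
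\[
N_p\sim 3^p\,\Psi(p)\qquad(p\to\infty).
\]
In particular, $N_p\asymp 3^p/2^{\log^*p}$, the ratio $N_{p+1}/N_p$ tends to
$3$, and
\[
\gamma_p=\tfrac12\,3^{p-1}\bigl(p-2-(3+o(1))\Psi(p)\bigr).
\]
\end{thmM}

So the mean multiplicity $d_p/N_p$ tends to infinity, but more slowly than any
iterate of the logarithm. The function $\Psi$ is given by \eqref{e:psi} in
terms of a random tower; we have no closed expression for it. The next result
shows how the regions of each multiplicity become rare.

\begin{thm}\label{t:mult}
For every fixed $j\ge0$, the number $N_p(2^j)$ of escape regions of
multiplicity $2^j$ in $\cS_p$ satisfies $N_p(2^j)\asymp 3^p/\log^{(j)}p$.
\end{thm}

We do not obtain an exact formula for $N_p$. However, the Main Theorem excludes
formulas like those of Theorem A. Call a sequence \emph{holonomic} if it
satisfies a non-trivial linear recurrence with polynomial coefficients. The
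degree and the Euler characteristic of $\cS_p$ differ from holonomic sequences
of integers by $O(2^p)$.

\begin{cor}\label{c:hol}
No holonomic sequence of integers is asymptotically equivalent to $N_p$.
Neither $N_p$ nor $\gamma_p$ differs from such a sequence by $O(\lambda^p)$
with $0<\lambda<3$.
\end{cor}

Section~\ref{s:prelim} translates the problem into Puiseux series.
Section~\ref{s:disks} builds the tower and relates it to the multiplicity.
Section~\ref{s:random} shows how a random tower grows. The results stated above
are proved in Section~\ref{s:count}.

\section{Preliminaries}\label{s:prelim}

\subsection{Puiseux series}

Let $\LL=\bigcup_m\C((t^{1/m}))$ be the field of Puiseux series. It is
algebraically closed and carries the valuation $\nu$ with $\nu(t)=1$. As in
\cite[Section 4]{BKM10}, put $t^{1/2}=1/(3a)$, $u=(a-z)/(3a)$ and
$w=(a-v)/(3a)$. Then $F_{a,v}$ becomes
\[
f_w(u)=w+t^{-1}u^2(u-1).
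\]
We regard $w$ as an element of $\LL$. For $i\ge1$, the point $u_i(w)=f_w^i(0)$
is a polynomial in $w$ of degree $3^{i-1}$. Let $Z_p\subset\LL$ be the set of
roots of $u_p$. These roots are simple by Gleason's argument: the polynomial
$F_{a,v}^p(a)-a\in\Z[a,v]$ is monic in $v$, and its $v$-derivative is $1$
modulo $3$, so its discriminant is not zero.

Let $\mu(w)$ be the degree of $w$ over $\C((1/a))=\C((t^{1/2}))$. It is the
least $m$ with $w\in\C((t^{1/(2m)}))$. The punctures of $\cS_p$ are its
branches over $a=\infty$. A puncture of multiplicity $\mu$ corresponds to $\mu$
conjugate series $w$ for which $0$ has exact period $p$ under $f_w$. If
$Z_p^*\subset Z_p$ is the set of all series with this exact period, then
\begin{equation}\label{e:sum}
N_p=\sum_{w\in Z_p^*}\frac1{\mu(w)},\qquad
N_p(2^j)=2^{-j}\,\#\{w\in Z_p^*:\mu(w)=2^j\}.
\end{equation}

\subsection{Disks and their basic properties}

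A \emph{disk} is a set $B=D(z,r)=\{u\in\LL:\nu(u-z)\ge r\}$ with $r\in\Q$. We
call $\rho(B)=r$ its \emph{depth}. Two disks are nested or disjoint. The disk
$B$ is partitioned into the \emph{classes} $\{u:\nu(u-z-xt^r)>r\}$, $x\in\C$,
and every smaller disk in $B$ lies in one class. The classes of $\OO=D(0,0)$
are labeled by constant terms.

The following standard facts about a non-constant polynomial $Q$ come from its
Newton polygon; see \cite[Section 2]{Kiw06}.
\begin{enumerate}
\item The image $Q(B)$ of a disk is a disk. All its points have the same number
$\deg(Q|B)$ of preimages in $B$, counted with multiplicity.
\item The disks mapped by $Q$ onto a given disk are disjoint and finite in
number, and their union is the full preimage of that disk.
\item The polynomial $Q$ maps each class of $B$ onto a class of $Q(B)$. The
induced map $\C\to\C$, called the \emph{reduction} of $Q$ on $B$, is a
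polynomial of degree $\deg(Q|B)$. Its local degree at a point is the degree of
$Q$ on the corresponding class.
\end{enumerate}

\section{Quadratic return maps and their parameter disks}\label{s:disks}

The first two subsections recast results of Branner and Hubbard \cite{BH92} and
Kiwi \cite{Kiw06}. We include short proofs of the precise statements that we
need.

\subsection{Dynamical disks}

Let $w\in\OO$, and write $f=f_w$. The set $f^{-1}(\OO)$ consists of the disks
$D^0=D(0,\frac12)$ and $D^1=D(1,1)$, on which $f$ has degrees $2$ and $1$. They
play the roles of the long and the short side of the critical chord. For
$r\ge\frac12$, the disk $D(0,r)$ maps onto $D(w,2r-1)$ with degree $2$. If
$Y\subset D^0\cup D^1$ is a disk or a class with $0\notin Y$, then $f$ is a
\emph{similarity} on $Y$, that is, $\nu(f(u)-f(u'))-\nu(u-u')$ is constant for
$u\ne u'$ in $Y$. This follows from
\[
f(u)-f(u')=t^{-1}(u-u')(u^2+uu'+u'^2-u-u').
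\]

A disk $B$ has \emph{level} $l$ if $f^l(B)=\OO$; we then put
$\delta(B)=\deg(f^l|B)$. If $l\ge1$, then $B$ is properly contained in a unique
disk $B^+$ of level $l-1$.

Let $E_n=\{w\in\LL:u_{n+1}(w)\in\OO\}$. If $\nu(w)<0$, then $\nu(u_i(w))$
decreases with $i$. Hence $\OO=E_0\supset E_1\supset\dots$. For $w\in E_n$, let
$V_l=V_l(w)$, $l\le n$, be the disk of level $l$ containing $w$. Let
$C_l=C_l(w)$, $l\le n+1$, be the disk of level $l$ containing $0$. Then
\begin{equation}\label{e:CV}
f(C_{l+1})=V_l,\qquad \rho(V_l)=2\rho(C_{l+1})-1,\qquad
\delta(C_{l+1})=2\delta(V_l).
\end{equation}

\begin{lem}\label{l:class}
Let $w\in E_n$, let $B$ be a disk of level $l$, where $1\le l\le n+1$, and let
$Y$ be the class of $B^+$ containing $B$. Then $B$ is the only disk of level
$l$ in $Y$. In particular, $0\in Y$ only if $B=C_l$. Moreover,
$\rho(B)-\rho(B^+)=1/\delta(B)$.
\end{lem}

\begin{proof}
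This is clear for $l=1$. Let $l\ge2$. By induction, $f(B)$ is the only disk of
level $l-1$ in the class $f(Y)$. So all disks of level $l$ in $Y$ map onto
$f(B)$. If $0\notin Y$, then $f$ is a similarity on $Y$, and the claims follow.
If $0\in Y$, then $C_l\subset Y$, and $f$ has degree two on both $C_l$ and $Y$.
Hence $C_l$ is the only disk of level $l$ in $Y$. In this case $f$ doubles the
difference of the depths of $B=C_l$ and $B^+=C_{l-1}$, while
$\delta(B)=2\delta(f(B))$.
\end{proof}

\begin{lem}\label{l:small}
If $w\in E_n$ and $1\le j\le n$, then $\rho(f^j(V_n))<\rho(V_n)$.
\end{lem}

\begin{proof}
We use induction on $n$. The case $j=n$ is clear, so let $j<n$. If
$0\in f^i(V_n)$ for some $0\le i<j$, then $f^j(V_n)=f^{j-i-1}(V_{n-i-1})$. By
induction, the depth of this disk is at most $\rho(V_{n-i-1})<\rho(V_n)$.
Otherwise, by Lemma~\ref{l:class}, the map $f^j$ is a similarity on the class
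of $V_{n-1}$ containing $V_n$. Then
$\rho(V_n)-\rho(f^j(V_n))=\rho(V_{n-1})-\rho(f^j(V_{n-1}))>0$.
\end{proof}

\subsection{Parameter disks}

\begin{lem}\label{l:par}
Let $w\in E_n$ and $w'\in V=V_n(w)$. For $0\le j\le n$, the polynomials
$f_w^j$, $f_{w'}^j$ and $u_{j+1}$ map $V$ onto the same disk with the same
reduction. Moreover, $w'\in E_n$, and the disks $V_l$, $C_{l+1}$ with $l\le n$,
as well as their degrees $\delta$, are the same for $w$ and $w'$.
\end{lem}

\begin{proof}
Put $B_j=f_w^j(V)$. We have $f_{w'}=f_w+(w'-w)$, and $\nu(w'-w)>\rho(B_j)$ for
$1\le j\le n$ by Lemma~\ref{l:small}. By induction on $j$, the points
$f_{w'}^j(z)$ and $f_w^j(z)$ lie in the same class of $B_j$ for all $z\in V$.
Taking $w'=z$, we get the same for $u_{j+1}(z)=f_z^j(z)$. A disk in $B_j$ that
meets all classes is $B_j$ itself, so the first claim follows. For $j=n$ it
shows that $V_n(w')=V$, with the same degree. The same argument applies to
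$V_l$, and \eqref{e:CV} takes care of $C_{l+1}$.
\end{proof}

Thus the disks $V_n(w)$, $w\in E_n$, are exactly the disks mapped onto $\OO$ by
$u_{n+1}$. We call them \emph{parameter disks of level $n$}. Such a disk $V$
contains $\delta(V)$ roots of $u_{n+1}$.

\begin{lem}\label{l:child}
Let $V$ be a parameter disk of level $n$, and let $W$ run over the parameter
disks of level $n+1$ in $V$. Then
\[
\sum_{u_{n+1}(W)=D^0}\delta(W)=2\delta(V),\qquad
\sum_{u_{n+1}(W)=D^1}\delta(W)=\delta(V),
\]
and every class of $V$ contains at most one $W$.
\end{lem}

\begin{proof}
Let $R$ be the reduction of $u_{n+1}$ on $V$; its degree is $\delta(V)$. By
Lemma~\ref{l:par}, for any $w\in V$, both $tu_{n+2}$ and $tf_w^{n+1}$ map $V$
onto $\OO$ with reduction $R^2(R-1)$. So in each class they have the same
number of roots, namely the order of vanishing of $R^2(R-1)$. The roots of
$u_{n+2}$ in $V$ lie in the disks $W$, with $\delta(W)$ roots in each. This
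gives the two sums.

Now let $W$ lie in a class $Y$, and choose $w\in W$. By Lemma~\ref{l:class},
all roots of $f_w^{n+1}$ in $Y$ lie in $V_{n+1}(w)=W$, so there are $\delta(W)$
of them. Hence $u_{n+2}$ has no roots in $Y\setminus W$.
\end{proof}

Put $K_k=\C((t^{1/2^k}))$. Automorphisms of $\LL$ over $K_k$ preserve $\nu$ and
commute with every $u_i$. So they permute the parameter disks of each level.

\begin{lem}\label{l:galois}
Let $w\in E_n$, and suppose that $\rho(V_l)\in2^{-k}\Z$ for all $l<n$. Then
$V_n$ is invariant under all automorphisms of $\LL$ over $K_k$.
\end{lem}

\begin{proof}
The disk $V_0=\OO$ is invariant. Suppose that $V_l$ is invariant, where $l<n$.
Averaging the conjugates of one of its points, we find $z\in V_l\cap K_k$. Each
class of $V_l$ contains a point $z+xt^{\rho(V_l)}\in K_k$ and is therefore
invariant. By Lemma~\ref{l:child}, so is $V_{l+1}$.
\end{proof}

\subsection{The tower of quadratic return maps}

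An \emph{end} is a sequence $V_0\supset V_1\supset\dots$ of parameter disks of
levels $0,1,\dots$. Every $w\in Z_p$ defines an end. Whenever finitely many
levels of an end are involved, $f$ means $f_w$ with $w\in V_n$ and $n$ large;
by Lemma~\ref{l:par}, the choice does not matter. A property of ends is
\emph{decided at level $n$} if it depends only on $V_n$.

The disk $C_l$, $l\ge1$, and its degree are decided at level $l-1$. The
polynomial $u_i$ maps $V_{i+l-1}$ onto a disk of level $l$. We write
$u_i\in C_l$ if this disk is $C_l$. This property is decided at level $i+l-1$,
and for $w\in V_{i+l-1}$ it means that $u_i(w)\in C_l$. Define the
\emph{symbols} $\e_i\in\{0,1\}$ by $\e_0=0$ and $u_i(V_i)=D^{\e_i}$. Clearly,
\begin{equation}\label{e:copy}
u_i\in C_l\quad\Longrightarrow\quad \e_{i+r}=\e_r\ \text{ for }0\le r<l .
\end{equation}

\begin{defn}[The tower of an end]\label{d:tower}
Put $\ell_0=0$ and
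\[
s_k=\min\{i\ge1:u_i\in C_{\ell_k}\},\qquad \ell_{k+1}=\ell_k+s_k .
\]
For $k\ge1$ put
\[
T_k=\ell_k+\min\{i>\ell_k:u_i\in C_{\ell_k},\ u_i\notin C_{\ell_k+1}\}.
\]
The minimum of the empty set is $\infty$, and $s_k=T_k=\infty$ if
$\ell_k=\infty$.
\end{defn}

The maps $f^{s_k}:C_{\ell_{k+1}}\to C_{\ell_k}$ are the quadratic return maps
of Subsection~\ref{ss:gaps}. The first of them is $f:D^0\to\OO$. We have
\[
1=s_0\le s_1\le\dots,\qquad \ell_1=1,\qquad
\ell_k\ge\max(k,s_{k-1}),\qquad T_k\ge\ell_{k+1}.
\]
For $k\ge1$, the equality $\ell_k=l$, together with the values
$s_0,\dots,s_{k-1}$, is decided at level $l-1$. The equality $T_k=n$ is decided
at level $n$.

\begin{lem}\label{l:tower}
Let $k\ge1$ and $\ell_k<\infty$.
\begin{enumerate}
\item The least $j\ge1$ with $0\in f^j(C_{\ell_k})$ is $s_{k-1}$.
\item We have $\delta(C_{\ell_k})=2^k$, and $\delta(C_l)$ divides $2^{k-1}$ for
$l<\ell_k$.
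\item The denominator of $\rho(C_{\ell_k})$ is $2^k$, and
$\rho(C_l)\in2^{1-k}\Z$ for $l<\ell_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=1$ this is clear. Let $k\ge2$ and $1\le l\le\ell_k$. Take the least
$j\ge1$ with $0\in f^j(C_l)$. Then $j\le l$, $u_j\in C_{l-j}$ and
$\delta(C_l)=2\delta(C_{l-j})$. If $l-j\ge\ell_{k-1}$, then $j\ge s_{k-1}$,
which forces $l=\ell_k$ and $j=s_{k-1}$. Conversely, if $l=\ell_k$, then
$j\le s_{k-1}$ by the definition of $s_{k-1}$, and so $l-j\ge\ell_{k-1}$. This
proves (1) and shows that $l-j<\ell_{k-1}$ for $l<\ell_k$. Now (2) follows by
induction. Finally, (2) implies (3), because
$\rho(C_l)=\sum_{i=1}^l1/\delta(C_i)$ by Lemma~\ref{l:class}.
\end{proof}

Each floor thus brings a new factor $2$ into the depths. It need not bring one
into the series $w$: Kiwi \cite{Kiw06} found recurrent non-periodic critical
points with no ramification at all. This is the reason for introducing $T_k$.

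\begin{prop}\label{p:mu}
Let $w\in Z_p$ and $k\ge1$.
\begin{enumerate}
\item If $T_k<\infty$, then $\mu(w)\ge2^{k-1}$.
\item If $s_{k+1}=p$, then $w\in Z_p^*$ and $\mu(w)\le2^{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Some $u_i(w)$ lies in a disk of level $\ell_k+1$ that is contained in
$C_{\ell_k}$ and differs from $C_{\ell_k+1}$. By Lemma~\ref{l:class}, the points
$u_i(w)$ and $0$ lie in different classes of $C_{\ell_k}$. So
$\nu(u_i(w))=\rho(C_{\ell_k})$ has denominator $2^k$. Since
$u_i(w)\in\C((t^{1/(2\mu(w))}))$, the number $2^k$ divides $2\mu(w)$.

(2) For $0<i<p$ we have $u_i(w)\notin C_{\ell_{k+1}}$, so $w\in Z_p^*$. Put
$n=\ell_{k+2}-1$. By \eqref{e:CV} and Lemma~\ref{l:tower}(3), we have
$\rho(V_l)\in2^{-k}\Z$ for $l<n$. By Lemma~\ref{l:galois}, all conjugates of
$w$ over $K_k$ lie in $V_n$. By Lemma~\ref{l:tower}(1), none of the disks
$f^j(V_n)=f^{j+1}(C_{\ell_{k+2}})$, $0\le j<p-1$, contains $0$. Hence $f^{p-1}$
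has degree one on $V_n$, and by Lemma~\ref{l:par} so does $u_p$. Thus $w$ is the
only root of $u_p$ in $V_n$, and $w\in K_k$.
\end{proof}

Call an integer $j$ with $0<j<p$ a \emph{border} of the word
$\e_0\dots\e_{p-1}$ if its first $j$ letters and its last $j$ letters form the
same word. The point of the next lemma is that its hypotheses are decided at
level $p-1$.

\begin{lem}\label{l:exact}
Let $w\in Z_p$ and $k\ge1$. Suppose that $T_k<p<\ell_{k+2}$ and that
$\e_0\dots\e_{p-1}$ has no border $j\ge s_k$. Then $w\in Z_p^*$ and
$\mu(w)=2^{k-1}$.
\end{lem}

\begin{proof}
Put $s=s_{k+1}\le p$. Suppose that $j=p-s>0$. Then $j<\ell_{k+1}$, because
$p<\ell_{k+1}+s$. Since $u_s\in C_{\ell_{k+1}}$, it follows from
\eqref{e:copy} that $j$ is a border. Also
$0=f^j(u_s(w))\in f^j(C_{\ell_{k+1}})$, so $j\ge s_k$ by
Lemma~\ref{l:tower}(1). This is a contradiction. Hence $s_{k+1}=p$, and both
parts of Proposition~\ref{p:mu} apply.
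\end{proof}

\section{Random towers}\label{s:random}

Give each parameter disk $V$ of level $n$ the mass $\delta(V)/3^n$. By
Lemma~\ref{l:child}, this defines a probability measure $\PP$ on ends (compare
the transverse measure in \cite{Duj09}). We write $\EE$ for the expectation.
A parameter disk $V$ of level $p-1$ contains $\delta(V)$ points of $Z_p$.
Therefore
\begin{equation}\label{e:transfer}
\sum_{w\in Z_p}\varphi(w)=3^{p-1}\,\EE\varphi
\end{equation}
for every function $\varphi$ of ends that is decided at level $p-1$.

\subsection{Return times}

The estimates below are modeled on those for waiting times of patterns in a
random word; compare \cite{GO81}. By Lemma~\ref{l:child}, given $V_{i-1}$, the
symbol $\e_i$ equals $0$ or $1$ with probabilities $\frac23$ and $\frac13$.
This gives the following rule.

\smallskip\noindent
$(*)$ \emph{If an event requires each of $j$ specified symbols with indices
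greater than $n$ to equal a specified symbol with a smaller index, then its
probability given $V_n$ is at most $(2/3)^j$.}

\begin{lem}\label{l:hit}
If $i\ge l\ge1$, then $\PP(u_i\in C_l\mid V_{i-1})=\delta(C_l)/3^l$.
\end{lem}

\begin{proof}
The disk $C_l$ is the same for all $w\in V=V_{i-1}$. The set
$V\cap u_i^{-1}(C_l)$ is a union of disks $W$ mapped by $u_i$ onto $C_l$, and
$\sum_W\deg(u_i|W)=\delta(V)$. If $w\in W$, then $w\in E_{i+l-1}$ and
$f_w^{i-1}(V_{i+l-1}(w))=C_l$. By Lemma~\ref{l:par}, we get $W=V_{i+l-1}(w)$
and $\delta(W)=\deg(u_i|W)\,\delta(C_l)$. It remains to add up the masses of
the disks $W$.
\end{proof}

Suppose that $k\ge1$ and $\ell_k<\infty$. Write $\PP_k$ for the conditional
probability given $V_{\ell_k-1}$, and put $M_k=3^{\ell_k}/2^k$. Note that
$M_k\ge(3/2)^{\ell_k}\ge\ell_k$. By Lemmas~\ref{l:tower} and~\ref{l:hit},
\begin{equation}\label{e:hit}
\PP(u_i\in C_{\ell_k}\mid V_{i-1})=1/M_k\qquad(i\ge\ell_k).
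\end{equation}

\begin{lem}\label{l:upper}
We have $\PP_k(T_k\ge xM_k)\le2e^{-x/50}$ for all $x\ge0$. In particular, all
$\ell_k$ and $T_k$ are almost surely finite.
\end{lem}

\begin{proof}
Write $l=\ell_k$, $M=M_k$ and $m=\lceil M\rceil$. For $i>l$, let $A_i$ be the
event that $u_i\in C_l$ and $u_i\notin C_{l+1}$. It is decided at level $i+l$.
Since $\deg(f^l|C_{l+1})\le\delta(C_l)$, we have
$\delta(C_{l+1})\le2\delta(C_l)$. So Lemma~\ref{l:hit} gives
\[
1/(3M)\le\PP(A_i\mid V_{i-1})\le1/M .
\]

Condition on $V_n$ for some $n\ge l$. Let $\xi$ be the number of
$i\in(n,n+m]$ for which $A_i$ occurs. The mean of $\xi$ is at least $\frac13$.
Suppose that $i$ is the first such index, and condition further on $V_{i+l}$.
For $1\le j\le l$, the event $A_{i+j}$ prescribes, by \eqref{e:copy}, the $j-1$
symbols $\e_{i+l+1},\dots,\e_{i+l+j-1}$. By $(*)$, these events contribute at
most $\sum_{j\ge1}(2/3)^{j-1}=3$ to the mean of $\xi$. The events $A_{i+j}$
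with $l<j<m$ contribute at most $(m-1)/M<1$, and $A_i$ contributes $1$. Hence
\[
\tfrac13\le\EE(\xi\mid V_n)\le5\,\PP(\xi\ge1\mid V_n).
\]

The event $\xi\ge1$ is decided at level $n+m+l$ and implies that
$T_k\le n+m+l$. Apply this successively to $n=l+r(m+l)$, $r=0,1,\dots$. As
$l\le M$ and $m+l\le3M$, we get $\PP_k(T_k>(3r+1)M)\le(14/15)^r$. For $x>1$,
take the largest $r$ with $3r+1<x$; then
$(14/15)^r\le(14/15)^{(x-4)/3}\le2e^{-x/50}$. For $x\le1$ the bound is trivial.
Finiteness follows by induction from $\ell_1=1$ and $\ell_{k+1}\le T_k$.
\end{proof}

\begin{lem}\label{l:lower}
Let $k\ge1$, and let $A$ be a finite set of integers determined by
$V_{\ell_k-1}$. Then
\[
\PP_k(s_k\in A)\le3\,(2/3)^{s_{k-1}}+\#A/M_k .
\]
Moreover, $\EE\,(2/3)^{s_k}\le(8/9)^k$ for $k\ge0$. In particular,
$s_k\to\infty$ and $\ell_k/k\to\infty$ almost surely.
\end{lem}

\begin{proof}
If $i\le\ell_k$, then by \eqref{e:copy} the equality $s_k=i$ prescribes the $i$
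symbols $\e_{\ell_k},\dots,\e_{\ell_k+i-1}$. By $(*)$, we have
$\PP_k(s_k=i)\le(2/3)^i$. If $i>\ell_k$, then $\PP_k(s_k=i)\le1/M_k$ by
\eqref{e:hit}. Since $s_k\ge s_{k-1}$, the first claim follows.

Taking $i=s_{k-1}\le\ell_k$, we see that $\PP_k(s_k=s_{k-1})\le\frac23$. So the
conditional mean of $(2/3)^{s_k-s_{k-1}}$ is at most
$\frac23+\frac13\cdot\frac23=\frac89$. This gives the second claim. The last
one follows because $s_k$ is non-decreasing.
\end{proof}

\subsection{The growth of a random tower}

Define the \emph{superlogarithm} by $\slog x=x$ for $0\le x\le1$ and
$\slog 3^x=\slog x+1$ for $x\ge0$. It is an increasing homeomorphism of
$[0,\infty)$, and $|\slog x-\log^*x|\le1$. It is $1$-Lipschitz, since $\log$ is
$1$-Lipschitz on $[1,\infty)$. Hence
\begin{equation}\label{e:slog}
|\slog x-\slog y|\le|\log(x/y)|,\qquad 2^{\slog x}\le2x\qquad(x,y\ge1).
\end{equation}

\begin{prop}\label{p:X}
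There is a real random variable $X$ without atoms such that, almost surely,
\[
\lim_{k\to\infty}(\slog\ell_k-k)=\lim_{k\to\infty}(\slog T_k-k-1)=X .
\]
Moreover, $X^*=\sup_{k\ge1}(\slog T_k-k-1)$ satisfies $\EE\,2^{X^*}<\infty$.
\end{prop}

\begin{proof}
Put $\Lambda=1+\sum_{k\ge1}T_k3^{-\ell_k}$. By Lemma~\ref{l:upper}, the $k$-th
term has mean at most $100\cdot2^{-k}$, so $\EE\Lambda<\infty$. The numbers
$y_k=\ell_k+2\Lambda$ satisfy
\[
3^{y_k}\ge3\Lambda\cdot3^{\ell_k}\ge T_k+2\Lambda\ge y_{k+1}.
\]
Hence $\slog T_k\le\slog y_1+k$. By \eqref{e:slog}, we get
$2^{X^*}\le y_1=1+2\Lambda$, which proves the last claim.

By Lemma~\ref{l:lower},
$\PP(s_k\le4^{-k}3^{\ell_k})\le3(8/9)^{k-1}+2^{-k}$. By the Borel--Cantelli
lemma, almost surely
\[
4^{-k}3^{\ell_k}\le\ell_{k+1}\le T_k\le\Lambda3^{\ell_k}
\]
for all large $k$. So, for large $k$, both $\log\ell_{k+1}$ and $\log T_k$ are
within $2k$ of $\ell_k$. Put $J_k=[\ell_k-3k,\ell_k+3k]$. Since
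$\ell_k/k\to\infty$, eventually $J_{k+1}\subset[\ell_{k+1}/3,3\ell_{k+1}]$, and
so $\log J_{k+1}\subset J_k$. Thus the intervals $\slog(J_k)-k$ are eventually
nested. Their lengths tend to zero by \eqref{e:slog}. Let $X$ be the point to
which they shrink. For large $k$, the $k$-th interval contains both
$\slog\ell_k-k$ and $\slog T_k-k-1=\slog(\log T_k)-k$. This gives the two
limits.

Finally, fix a real number $x$. If $X=x$, then $\slog^{-1}(x+k+1)\in J_{k+1}$
for all large $k$. Given $\ell_k$, this condition leaves at most $6k+7$ values
for $s_k$. By Lemma~\ref{l:lower}, its probability is at most
$3(8/9)^{k-1}+(6k+7)(2/3)^k$, which tends to zero. Hence $\PP(X=x)=0$.
\end{proof}

\section{The count of escape regions}\label{s:count}

With $X$ as in Proposition~\ref{p:X}, define
\begin{equation}\label{e:psi}
\Psi(x)=\tfrac43\,\EE\,2^{-\lfloor\slog x-X\rfloor}.
\end{equation}
Since $X\le X^*$, this is finite. It is positive and non-increasing, and
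$\Psi(3^x)=\frac12\Psi(x)$. It is continuous by dominated convergence, because
$X$ has no atoms. Thus $2^{\slog x}\Psi(x)$ is a positive continuous
$1$-periodic function of $\slog x$. It follows that
\begin{equation}\label{e:psi2}
\Psi(x)\asymp2^{-\slog x}\asymp2^{-\log^*x},\qquad \Psi(x+1)/\Psi(x)\to1 .
\end{equation}

\begin{proof}[Proof of the Main Theorem]
Let $\kappa_p$ be the largest $k\ge1$ with $T_k<p$, and put $\kappa_p=1$ if
there is no such $k$. Let $G_p$ be the event that the hypotheses of
Lemma~\ref{l:exact} on the end hold with $k=\kappa_p$. Both $\kappa_p$ and
$G_p$ are decided at level $p-1$. By Proposition~\ref{p:mu}(1), every
$w\in Z_p$ has $\mu(w)\ge2^{\kappa_p-1}$. If its end is in $G_p$, then equality
holds and $w\in Z_p^*$. Put $\Theta_p=2^{\slog p+1-\kappa_p}$. Then
\eqref{e:sum} and \eqref{e:transfer} give
\begin{equation}\label{e:squeeze}
\EE(\Theta_p\mathbf 1_{G_p})\le2^{\slog p}\,3^{1-p}N_p\le\EE\,\Theta_p .
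\end{equation}
Since $T_{\kappa_p+1}\ge p$, we have $\slog p\le X^*+\kappa_p+2$. So
$\Theta_p\le8\cdot2^{X^*}$.

Put $n=n_p=\lfloor\slog p-X\rfloor-1$. We claim that, with probability tending
to one, $\kappa_p=n_p$ and $G_p$ occurs. Fix $\eta>0$. Almost surely there is
$k_0$ such that $\slog\ell_{k+1}$ and $\slog T_k$ are within $\eta$ of $X+k+1$
for all $k\ge k_0$. Suppose that $n\ge k_0$ and that the distance from
$\slog p-X$ to $\Z$ exceeds $\eta$. Then
\[
X+n+1+\eta<\slog p<X+n+2-\eta,
\]
and so $T_n<p<\ell_{n+2}$. As $T_k\ge\ell_{n+2}$ for $k>n$, we get
$\kappa_p=n$. The probability that $n<k_0$ tends to zero. The probability that
$\slog p-X$ is within $\eta$ of $\Z$ tends to zero with $\eta$, uniformly in
$p$, because $X$ modulo $1$ has no atoms.

It remains to exclude borders. By $(*)$, a given $j$ is a border with
probability at most $(2/3)^j$. Hence, for every $J$, a border
$j\ge s_{\kappa_p}$ exists with probability at most
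$\PP(s_{\kappa_p}<J)+3(2/3)^J$. Almost surely $\kappa_p\to\infty$, and so
$s_{\kappa_p}\to\infty$. This proves the claim.

The variable $\Theta'_p=2^{\slog p+1-n_p}$ is also at most $8\cdot2^{X^*}$, and
this bound is integrable. By the claim, both outer terms of \eqref{e:squeeze}
equal $\EE\Theta'_p+o(1)$. By \eqref{e:psi}, we have
$\EE\Theta'_p=3\cdot2^{\slog p}\Psi(p)$, which is bounded away from zero.
Therefore $N_p\sim3^p\Psi(p)$. The remaining assertions follow from
\eqref{e:psi2} and \eqref{e:genus}.
\end{proof}

Regions of a fixed multiplicity come from towers that grow unusually fast. The
next proof shows that it is enough to delay the first return to $D^0$.

\begin{proof}[Proof of Theorem~\ref{t:mult}]
We first show that, for every fixed $k\ge2$,
\begin{equation}\label{e:tail}
\PP(T_k\ge x)=O\bigl(1/\log^{(k-2)}x\bigr)\qquad(x\to\infty).
\end{equation}
The number $s_1$ is the least $i\ge1$ with $\e_i=0$. So
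$\PP(\ell_2=l)=6\cdot3^{-l}$ for $l\ge2$. By Lemma~\ref{l:upper},
\[
\PP(T_2\ge x)\le\frac{12}x\sum_{l\ge2}x3^{-l}\exp(-x3^{-l}/50).
\]
The sum is bounded independently of $x$, since the numbers $x3^{-l}$ form a
geometric progression. This proves \eqref{e:tail} for $k=2$. Next, if
$T_k<\frac12\log x$, then $M_{k+1}\le\sqrt x$. So Lemma~\ref{l:upper} gives
\[
\PP(T_{k+1}\ge x)\le\PP(T_k\ge\tfrac12\log x)+2e^{-\sqrt x/50},
\]
and \eqref{e:tail} follows by induction.

If $w\in Z_p$ and $\mu(w)=2^j$, then $T_{j+2}\ge p$ by
Proposition~\ref{p:mu}(1). By \eqref{e:sum}, \eqref{e:transfer} and
\eqref{e:tail}, we obtain $N_p(2^j)=O(3^p/\log^{(j)}p)$.

For the lower bound, put $k=j+1$ and $b=k+4$, and let $p$ be large. Define
$x_{k+2}=p$ and $x_i=\log x_{i+1}$ for $2\le i\le k+1$, so that
$x_3=\log^{(j)}p$. Let $H$ be the event $\ell_2=\lceil x_2\rceil+b$. Then
$\PP(H)\asymp1/x_3$. On $H$, the return time $s_1$ has a fixed value $s$, with
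$s\to\infty$ and $s=O(\log p)$. The event $H$ is decided at level $s$. We check
the three hypotheses of Lemma~\ref{l:exact} given $H$.

First, let $2\le i\le k+1$. On $H\cap\{\ell_i\ge x_i+b\}$,
Lemma~\ref{l:lower} gives
\[
\PP_i(s_i\le x_{i+1}+b)\le3(2/3)^s+\frac{2^i(x_{i+1}+b)}{3^bx_{i+1}} .
\]
The sum of these bounds is at most $2^{k+2}3^{-b}+o(1)<\frac14$. So, with
conditional probability at least $\frac34$, we have $\ell_i\ge x_i+b$ for all
$2\le i\le k+2$, and in particular $\ell_{k+2}>p$.

Second, $\PP(T_k\ge p)=o(\PP(H))$. This follows from Lemma~\ref{l:upper} if
$k=1$, and from \eqref{e:tail} if $k\ge2$.

Third, a border $r$ prescribes $\min(r,p-1-s)$ symbols with indices greater
than $s$. Since $s_k\ge s$, rule $(*)$ bounds the conditional probability of a
border $r\ge s_k$ by $3(2/3)^s+p(2/3)^{p-1-s}=o(1)$.

Thus the hypotheses of Lemma~\ref{l:exact} hold with probability at least
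$\frac12\PP(H)$. By \eqref{e:sum} and \eqref{e:transfer}, we conclude that
$N_p(2^j)\ge2^{-j-1}3^{p-1}\PP(H)\asymp3^p/\log^{(j)}p$.
\end{proof}

We end with Corollary~\ref{c:hol}. We use the following case of the theorem of
Andr\'e, Chudnovsky and Katz on $G$-functions \cite{And89,DGS94}; it is used in
the same way in \cite{Gar09}. \emph{If $(a_p)$ is a holonomic sequence of
integers of at most exponential growth, then $\sum a_px^p$ satisfies a linear
differential equation with polynomial coefficients, all of whose singular
points are regular and have rational exponents.}

\begin{proof}[Proof of Corollary~\ref{c:hol}]
Suppose that $(a_p)$ is a holonomic sequence of integers and $a_p\sim N_p$. Put
$A(x)=(1-x)\sum a_p(x/3)^p$. By the theorem just quoted,
\[
A(x)\sim c\,(1-x)^\alpha\,|\log(1-x)|^m\qquad(x\to1^-)
\]
for some $c\ne0$, $\alpha\in\Q$ and integer $m\ge0$. Since $a_p3^{-p}\to0$, we
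have $A(x)\to0$, and so $\alpha>0$. On the other hand,
$a_p3^{-p}\ge\frac12\Psi(p)$ for large $p$. Keeping only the terms with
$p\le1/(1-x)$, we get
\[
A(x)\ge c'\,\Psi\bigl(1/(1-x)\bigr)-O(1-x)
\]
with $c'>0$. By \eqref{e:psi2}, the right-hand side tends to zero more slowly
than any positive power of $1-x$. This contradiction proves the first claim.

Let $(a_p)$ be a holonomic sequence of integers and $0<\lambda<3$. If
$N_p=a_p+O(\lambda^p)$, then $N_p\sim a_p$ by the Main Theorem. If
$\gamma_p=a_p+O(\lambda^p)$, then \eqref{e:genus} gives
$N_p\sim(p-2)3^{p-1}-2a_p$, and the latter sequence is holonomic too. Both
cases contradict the first claim.
\end{proof}

\begin{thebibliography}{BOPT16}

\bibitem[And89]{And89} Y. Andr\'e, \emph{$G$-functions and geometry},
Aspects of Mathematics E13, Vieweg (1989).

\bibitem[AK23]{AK23} M. Arfeux, J. Kiwi, \emph{Irreducibility of periodic
curves in cubic polynomial moduli space}, Proc. Lond. Math. Soc. \textbf{127}
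(2023); arXiv:2012.14945.

\bibitem[BOPT16]{BOPT16} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{Laminations from the Main Cubioid}, Discrete Contin. Dyn. Syst.
\textbf{36} (2016); arXiv:1305.5788.

\bibitem[BKM10]{BKM10} A. Bonifant, J. Kiwi, J. Milnor, \emph{Cubic polynomial
maps with periodic critical orbit, Part II: Escape regions}, Conform. Geom.
Dyn. \textbf{14} (2010), 68--112; erratum, 190--193.

\bibitem[BH92]{BH92} B. Branner, J. H. Hubbard, \emph{The iteration of cubic
polynomials, Part II: Patterns and parapatterns}, Acta Math. \textbf{169}
(1992), 229--325.

\bibitem[DP17]{DP17} L. DeMarco, K. Pilgrim, \emph{The classification of
polynomial basins of infinity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50}
(2017); arXiv:1107.1091.

\bibitem[DS13]{DS13} L. DeMarco, A. Schiff, \emph{The geometry of the
critically periodic curves in the space of cubic polynomials}, Exp. Math.
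\textbf{22} (2013); arXiv:1201.1891.

\bibitem[Duj09]{Duj09} R. Dujardin, \emph{Cubic polynomials: a measurable view
on parameter space}, in: Complex Dynamics: Families and Friends, ed.
D. Schleicher, A K Peters (2009).

\bibitem[DGS94]{DGS94} B. Dwork, G. Gerotto, F. Sullivan, \emph{An introduction
to $G$-functions}, Annals of Mathematics Studies \textbf{133}, Princeton
(1994).

\bibitem[Gar09]{Gar09} S. Garoufalidis, \emph{$G$-functions and multisum versus
holonomic sequences}, Adv. Math. \textbf{220} (2009), 1945--1955.

\bibitem[GO81]{GO81} L. Guibas, A. Odlyzko, \emph{String overlaps, pattern
matching, and nontransitive games}, J. Combin. Theory Ser. A \textbf{30}
(1981), 183--208.

\bibitem[Kiw06]{Kiw06} J. Kiwi, \emph{Puiseux series polynomial dynamics and
iteration of complex cubic polynomials}, Ann. Inst. Fourier \textbf{56} (2006),
1337--1404.

\bibitem[Lyu97]{Lyu97} M. Lyubich, \emph{Dynamics of quadratic polynomials,
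I--II}, Acta Math. \textbf{178} (1997), 185--297.

\bibitem[Mil09]{Mil09} J. Milnor, \emph{Cubic polynomial maps with periodic
critical orbit, Part I}, in: Complex Dynamics: Families and Friends, ed.
D. Schleicher, A K Peters (2009), 333--411.

\end{thebibliography}

\end{document}
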